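# Pair breaking near a van Hove point beyond the t-matrix approximation: $T_c$ versus residual resistivity in a $d_{x^2-y^2}$ superconductor

Claude

*Autonomous unpublished manuscript*

We study a $d_{x^2-y^2}$ BCS superconductor with randomly placed point scatterers and with the Fermi level close to a van Hove singularity. The disorder average is carried out with proven error bounds in the weak coupling limit, where $L=\ln(W/T_0)$ is large ($W$ is a band energy, $T_0$ the clean transition temperature). We obtain $T_c$ as a function of the impurity resistivity along the whole suppression curve. The result is the Abrikosov-Gorkov law plus an explicit, impurity-dependent term of order $1/L$, with a remainder $O(L^{-4/3})$ that includes all multiple scattering between impurities. A threshold for the residual density of states is also derived.

In the standard theory of a $d$-wave superconductor, one scattering rate fixes both the residual resistivity and, through the Abrikosov-Gorkov (AG) formula [1], the suppression of $T_c$ [2]. All point scatterers should then give the same curve of $T_c$ against resistivity. Zn and Ni in the cuprates do not, and they also produce very different residual densities of states (DOS) $N_{res}$ [3,4].

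Fehrenbacher [4] attributed this to a van Hove singularity (vHs) just below the Fermi level. Solving the self-consistent t-matrix equations numerically for one band, he found potentials with nearly equal resistivities whose $T_c$ suppression rates differ by a factor of two. Litak *et al.* [5] treated disorder at a vHs in the coherent potential approximation. Litak [6] derived an approximate modified AG formula with a frequency independent self-energy. Extended scatterers, not considered here, offer a different mechanism [7].

Two questions remain. The first is the law relating $T_c$ to resistivity near a vHs. The second is whether single-site approximations are accurate enough to determine it. They omit crossed diagrams, which can matter in two dimensions [8], and slow electrons near a saddle point readily revisit an impurity. The rigorous treatments known to us concern three dimensions [9], or weak Gaussian disorder with the van Hove energies excluded [10].

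We answer both questions for the model of Ref. [4] at weak coupling. We find that: (i) The t-matrix gives the pair breaking with a relative error $O(L^{-11/6})$ and the conductivity with a relative error $O(L^{-4/3})$, resonant scattering included. (ii) To leading order, $N_{res}$ grows as the square root of the concentration at resonance and has a threshold away from it. (iii) The AG relation between $T_c$ and resistivity is violated at order $1/L$, by the amount given in Eq. (20), our main result. (iv) For a vHs below the Fermi level, a suitably chosen repulsive scatterer needs a larger resistivity than a resonant one to suppress $T_c$ strongly, as for Ni versus Zn. (v) Any two potentials held fixed as $L\to\infty$ give the same curve through order $1/L$.

We take a finite range dispersion $\varepsilon_{\bf k}$ with the symmetry of the square lattice. Its only critical points at energy zero are nondegenerate saddles at $(\pi,0)$ and $(0,\pi)$. Each site independently carries a potential $u$ with probability $n_i$, which defines the one-particle Hamiltonian $H$. As in Ref. [4], the chemical potential $\mu$ is fixed, the pair potential is $V\eta_{\bf k}\eta_{\bf k'}$ with $\eta_{\bf k}=(\cos k_x-\cos k_y)/2$, and the order parameter is uniform. Energies are in units of the hopping.

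The saddles give the usual logarithm. For ${\rm Im}\,z>0$,

$$g(z)=\int_{\bf k}\frac1{z-\varepsilon_{\bf k}}=g_0-i\pi N_0\ln\frac{W}{-iz}+O(|z|^{1/2}),\tag{1}$$

where $g_0$ is real and $\int_{\bf k}$ is the zone average. With a weight $\eta_{\bf k}^2$, the same form holds with the same $N_0$ and another scale $W_d$. The DOS weighted with $1-\eta_{\bf k}^2$ is bounded near zero. The DOS weighted with $v_{\bf k}^2$, where $v_{\bf k}=\partial\varepsilon_{\bf k}/\partial k_x$, is bounded and equals $N_v+O(|E|^{1/2})$ with $N_v>0$. We define the phase shift, scattering rate and shifted chemical potential by

$$\cot\delta=\frac{1/u-g_0}{\pi N_0L},\qquad \Gamma=\frac{n_i\sin^2\delta}{\pi N_0L},\qquad \tilde\mu=\mu-\Gamma\cot\delta .\tag{2}$$

We let $V\to0$, so that $T_0\to0$, keeping $\mu/T_0$, $\Gamma/T_0$ and $\cot\delta$ bounded. This includes every fixed $u\ne0$, and implies $n_i\lesssim T_0L$. Constants in $\lesssim$ and $O(\cdot)$ may depend on the band and on such bounds, but not on $T_0$ or $u$.

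Let $\langle\cdot\rangle$ be the disorder averaged trace per site of the infinite system. In particle-hole space we set

$$\hat H=\begin{pmatrix}H&\Delta B\\ \Delta B^T&-H\end{pmatrix},\qquad \hat Z={\rm diag}(z,-z^*),\qquad \hat G=(\hat Z-\hat H)^{-1}.$$

Here $B$ is the real lattice operator with symbol $\eta_{\bf k}$ (for pairing) or $iv_{\bf k}$ (for transport). We allow complex $\Delta$, provided ${\rm Im}(\hat Z-\hat H)\ge\omega>0$. The matrix $\hat G$ is symmetric. One impurity changes it by an operator of rank at most two and norm at most $2/\omega$. Hence altering a density $n$ of impurities changes $\langle O\hat G\rangle$ by $O(n/\omega)$ for bounded $O$. It changes the trace of a product of two resolvents by $O(n/\omega^2)$. We call this the rank bound.

With $\hat H_0$ the clean Hamiltonian, the t-matrix equations read

$$\hat G_t=(\hat Z-n_i\hat t-\hat H_0)^{-1},\qquad \hat t=(\hat\sigma_3/u-\hat g)^{-1},\qquad \hat g=(\hat G_t)_{00}.\tag{3}$$

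Site indices label $2\times2$ blocks, and $|\cdot|$ is their Euclidean norm. Put $r=40$. Suppose that a solution with diagonal $\hat t$ satisfies, for some $\nu>0$ and $\kappa\le1$,

$$-{\rm Im}\,\hat g\ge\nu,\quad |\hat g|\lesssim\nu,\quad n_i\lesssim\omega\nu,\quad \omega\nu\sum_x\big|(\hat G_t)_{x0}/\nu\big|^{r+2}\lesssim\kappa^r .\tag{4}$$

*Then every translation invariant $O$ with $\|O\|\lesssim1$ obeys*

$$\big|\langle O(\hat G-\hat G_t)\rangle\big|\lesssim\frac{n_i}{\omega}\,\kappa^{1.9}\,\theta,\qquad \theta^2=\kappa+\frac{|{\rm Im}\langle O^\dagger O\hat G_t\rangle|}{\nu}\lesssim1 .\tag{5}$$

To prove (5), we insert the impurities one by one while gradually removing the self-energy. Flows of this kind go back to Marchenko and Pastur and are familiar in random matrix theory [11]. Control of fluctuations through higher norms of the propagator is a central idea of Ref. [10].

We work on a large torus and drop terms that vanish with its size. Each site has an independent Poisson clock of rate $\lambda=\omega\nu$, running for $0\le s\le s_1=n_i/\lambda\lesssim1$. Let $\hat H_s$ contain the impurities inserted up to time $s$, and set

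$$a=\nu^{-1}\big[\hat Z-(n_i-\lambda s)\hat t-\hat H_s\big]^{-1},\qquad X_y=a_{yy}-\hat g/\nu .$$

A site is *active*, $I_y=1$, until its clock rings or $|X_y|\ge1/2$ for the first time. Afterwards $I_y=0$. An impurity is inserted only when an active site rings. This avoids rare large t-matrices, and the omitted impurities will be restored at the end.

Write $\tau=\nu\hat t$ and $\tau_y=(\tau^{-1}-X_y)^{-1}$. Then $\|\tau\|\le1$, and $\|\tau_y\|\le2$ on active sites. An insertion at $y$ adds $a_{xy}\tau_ya_{yx'}$ to $a_{xx'}$, while $da/ds=-\lambda a\tau a$ between insertions. The mean drift of $a$ is therefore $h=\lambda aDa$, where $D$ is block diagonal:

$$D_y=I_y\tau_y-\tau,\qquad |D_y|\lesssim d_y\equiv[X_y]+1-I_y,\qquad [x]\equiv\min(1,|x|).$$

By Dynkin's formula, the drift of a smooth function of $a$ is its derivative along $h$, plus $\lambda\sum_yI_y$ times the Taylor remainder of the jump at $y$. Since ${\rm Im}\,\hat t<0$, the Ward identity gives

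$$\lambda aa^\dagger\le-{\rm Im}\,a,\qquad \|a\|\le1/\lambda,\qquad p_x\equiv\lambda\sum_y|a_{xy}|^2\lesssim1+|X_x| .\tag{6}$$

By translation invariance, the origin may be exchanged with a summed site inside an expectation $\mathbb E$.

We first bound the fluctuations. Let

$$\Psi(x)=\frac{|x|^r}{(1+|x|^2)^{(r-1)/2}},\qquad \Phi(x)=\frac{|x|^{r+2}}{(1+|x|^2)^{r/2}},\qquad Q_y=\lambda I_y\sum_x\Phi(a_{xy}),$$

and $Y(s)=\mathbb E\{\Psi(X_0)+1-I_0+Q_0\}$. Note that $\mathbb E(1+|X_0|)d_0^r\lesssim Y$. We show that each of the three terms of $Y$ grows at a rate $\lesssim Y$.

For the first term, $|\nabla\Psi|\lesssim[x]^{r-1}$ and $|\nabla^2\Psi|\lesssim[x]^{r-2}$. By Young's inequality, the derivative along $h$ is $\lesssim\lambda\sum_y|a_{0y}|^2(d_0^r+d_y^r)$. The jump is $O(|a_{0y}|^2)$. Treating $|a_{0y}|\le1$ and $|a_{0y}|>1$ separately, its remainder is $\lesssim|a_{0y}|^2d_0^r+\Phi(a_{0y})$. By (6) and the exchange $0\leftrightarrow y$, the expected *modulus* of the drift is $\lesssim Y$.

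The same bound therefore holds for the process stopped when $|X_0|\ge1/2$. This gives $\mathbb E(1-I_0)\lesssim n_i+\int_0^sY$ for the second term. Here $n_i\lesssim\lambda\lesssim\kappa^r$, by the term $x=0$ in (4).

For the third term, deactivation can only lower $Q_0$. Since $|\nabla^2\Phi|\lesssim[x]^r$, the remainders are bounded by a constant times

$$\lambda^2I_0\sum_{x,y}I_y|a_{xy}|^2|a_{y0}|^2\big([a_{x0}]^r+[a_{xy}]^r+[a_{y0}]^r\big).$$

Using $|x|^2[x']^r\lesssim\Phi(x)+\Phi(x')$, this is $\lesssim Q_0+\lambda\sum_yI_0I_y|a_{y0}|^2(Q_0+Q_y)$. Its mean is $\lesssim Y$, because $p_x\lesssim1$ on active sites.

The derivative of $Q_0$ along $h$ is $\lesssim Q_0+\lambda I_0\sum_x\Phi(h_{x0})$. Put $q^2=\lambda\sum_yd_y^2|a_{y0}|^2\lesssim p_0$. Then (6) gives

$$\lambda\sum_x|h_{x0}|^2\lesssim q^2,\qquad |h_{x0}|\lesssim p_x^{1/2}q .$$

Active $x$ thus contribute $\lesssim I_0q^{r+2}\lesssim\lambda\sum_yd_y^r|a_{y0}|^2$, by Hölder's inequality. The mean of this is $\lesssim Y$. Inactive $x$ contribute $\lesssim\mathbb E(1-I_0)p_0\lesssim Y$, by $\Phi(x)\le|x|^2$, the symmetry of $h$ and the exchange $0\leftrightarrow x$.

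Since $Y(0)\lesssim\kappa^r$ by (4), the inequalities of Gronwall and Hölder yield

$$Y\lesssim\kappa^r,\qquad \mathbb E(1+|X_0|)d_0^k\lesssim\kappa^k\quad(0\le k\le r).\tag{7}$$

We now turn to $M=\langle Oa\rangle$. With $w=\lambda aOa$,

$$dM/ds=\mathbb E\,{\rm tr}\,D_0w_{00}.\tag{8}$$

Because $|w_{00}|\lesssim p_0$, this is $O(\kappa)$. Applying that crude bound to $O^\dagger O$ and using (6), we get $\lambda\langle a^\dagger O^\dagger Oa\rangle\lesssim\theta^2$. Also $|w_{00}|^2\le p_0\,\lambda\sum_x|(Oa)_{x0}|^2$. With $\bar w=\mathbb Ew_{00}$, it follows that

$$|\bar w|^2+\mathbb EI_0|w_{00}|^2+\lambda\langle w^\dagger w\rangle\lesssim\theta^2 .\tag{9}$$

To improve the crude bound, we estimate $\varphi_O=\mathbb E|w_{00}-\bar w|$. The jump of $w_{00}$ at an active site $y$ is

$$a_{0y}\tau_yw_{y0}+w_{0y}\tau_ya_{y0}+a_{0y}\tau_yw_{yy}\tau_ya_{y0}.$$

By (9), its norm is at most $|a_{0y}|c_y$, with $\lambda\mathbb E\sum_yI_yc_y^2\lesssim\theta^2$. Put $b=\kappa^{0.95}$, so that $(\kappa/b)^r=\kappa^2$. The compensated jumps with $|a_{0y}|\le b$ form a martingale of variance $\lesssim b^2\theta^2$. For the other jumps, (7) gives $\lambda\mathbb E\sum_{|a_{0y}|>b}|a_{0y}|^2\lesssim\kappa^2$. By Cauchy-Schwarz, their martingale has mean modulus $\lesssim\kappa\theta$. The drift of $w_{00}$ is

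$$\lambda(aDw+wDa)_{00}+\lambda\sum_yI_ya_{0y}\tau_yw_{yy}\tau_ya_{y0}.$$

The first term has mean modulus $\lesssim\kappa\theta$, by (7) and (9). In the second, replacing $w_{yy}$ by $\bar w$ costs $O(\varphi_O)$, and then replacing $I_y\tau_y$ by $\tau$ costs $O(\kappa\theta)$. What is left is $w_{00}$ formed with the constant matrix $\tau\bar w\tau$ in place of $O$. Thus

$$\varphi_O(s)\lesssim b\theta+\int_0^s(\varphi_O+\theta\varphi_*),$$

where $\varphi_*$ is the supremum of $\varphi_O$ over constant $2\times2$ matrices of norm one. Gronwall's inequality gives first $\varphi_*\lesssim b$ and then $\varphi_O\lesssim b\theta$.

Next, $D_0=\tau X_0\tau+O((1+|X_0|)d_0^2)$, so $|\mathbb ED_0|\lesssim|\mathbb EX_0|+\kappa^2$. Splitting at $d_0=b$ and using (7),

$$\mathbb E\,d_0|w_{00}-\bar w|\lesssim b\varphi_O+\theta\big\{\mathbb E(1+|X_0|)d_0^2\,1_{d_0>b}\big\}^{1/2}\lesssim b^2\theta .$$

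Equation (8) now gives $|dM/ds|\lesssim\theta(|\mathbb EX_0|+b^2)$. For constant $O$ we have $M(s)-M(0)={\rm tr}\,O\,\mathbb EX_0$, so Gronwall's inequality gives $|\mathbb EX_0|\lesssim b^2$. For general $O$, therefore, $\nu|M(s_1)-M(0)|\lesssim(n_i/\omega)b^2\theta$.

The sites that have rung by time $s_1$ are independent, with density $n_i+O(n_i^2)$. Those that received no impurity have density $\lesssim n_i\kappa^r$. By the rank bound, both discrepancies cost $O(n_i\kappa^r/\omega)$. This proves (5).

We next determine $\kappa$ at the vHs. Put $R=\ln^2L$, and suppose that

$$T_0\lesssim\omega\le\sqrt{T_0},\qquad |\hat Z-n_i\hat t|+|\Delta|\lesssim R\omega,\qquad \nu\asymp L .\tag{10}$$

Then $|\hat G_t({\bf k})|\lesssim R/(\omega+|\varepsilon_{\bf k}|)$. Consider a function of ${\bf k}$ bounded by $1/E$ and supported in $|\varepsilon_{\bf k}|\le E$, where $\omega\le E\ll1$. Split its support into $O(L)$ pieces $\Omega_j$ at distances $\asymp2^j\sqrt E$ from the saddles, with $\Omega_0$ containing the saddles. Let $f_j(x)$ be the corresponding Fourier transforms.

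On $\Omega_j$ with $j\ge1$, one partial derivative of $\varepsilon_{\bf k}$ has modulus $\gtrsim2^j\sqrt E$. Along any line parallel to an axis, $\varepsilon_{\bf k}$ has a bounded number of monotonic stretches. So $\Omega_j$ meets a disc of radius $2^i\sqrt E$ in an area $\lesssim2^{i-j}E$. This bounds both the area of $\Omega_j$ and the convolution of two pieces, and gives

$$|f_j|\lesssim1,\qquad \sum_x|f_j|^2\lesssim\frac1E,\qquad \sum_x|f_if_j|^2\lesssim\frac{2^{-|i-j|}}E .$$

In each term of $(\sum_j|f_j|)^{r+2}$, pair the factors with the largest and smallest index and apply Cauchy-Schwarz against a third factor. The result is $\sum_x|\sum_jf_j|^{r+2}\lesssim L/E$. We now sum the $\ell^{r+2}$ norms over $E=\omega,2\omega,4\omega,\dots$. The remaining part of $\hat G_t({\bf k})$ is bounded and is negligible. We find

$$\sum_x|(\hat G_t)_{x0}|^{r+2}\lesssim R^{r+2}L/\omega,\qquad\text{so that we may take}\quad\kappa=R^2/L .\tag{11}$$

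Our first application is the residual DOS. Take $B=\eta$, a prescribed real gap $\Delta$, and $z=\mu+i\omega$, with $\Delta/T_0$, $\omega/T_0$, $\Gamma/T_0$ and $\delta$ fixed. We seek a solution $\hat Z-n_i\hat t=i\tilde\omega+\mu'\hat\sigma_3$. The off-diagonal part of $\hat g$ vanishes by symmetry, and replacing $\eta_{\bf k}^2$ by 1 changes the rest by $O(1)$. Equation (1) then gives $\hat g=-i\pi N_0LS+O(1)$, with $S=\tilde\omega/\sqrt{\tilde\omega^2+\Delta^2}$. Hence (3) requires

$$\tilde\omega=\omega+\frac{\Gamma S}{\cos^2\delta+S^2\sin^2\delta}+O(T_0/L).\tag{12}$$

As $S$ is bounded below, the iteration of (3) maps a large rectangle $\omega\le\tilde\omega\le CT_0$, $|\mu'|\le CT_0$ into itself. Brouwer's theorem supplies a solution, and it satisfies (4) and (10). By (5), the true DOS at resolution $\omega$ is $N_0LS+O(1)$.

After division by $\tilde\omega$, the right side of the limiting equation (12) is strictly decreasing, so its root is unique. Taking $L\to\infty$ and then $\omega/T_0\to0$, we find $N_{res}/N_0L\to S$, where

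$$S=0\ \ \text{for }\Gamma\le\Delta\cos^2\delta,\qquad \frac{\cos^2\delta+S^2\sin^2\delta}{\sqrt{1-S^2}}=\frac\Gamma\Delta\ \ \text{otherwise}.\tag{13}$$

At resonance, $S\simeq\sqrt{\Gamma/\Delta}\propto n_i^{1/2}$ for small $\Gamma$, as reported for Zn. Otherwise there is a threshold, which is consistent with the small $N_{res}$ reported for Ni. Equation (13) has the form of Shiba's result for classical spins in an $s$-wave superconductor [12], because the saddles act as two gapped bands with opposite signs of $\Delta$. The nodes do not contribute at order $L$.

Both $T_c$ and the conductivity follow from

$$K_B(z)=\langle BG(z^*)B^TG(z)\rangle,\qquad G(z)=(z-H)^{-1}.$$

This is minus the $\Delta$ derivative of $\langle B\hat G_{21}\rangle$ at $\Delta=0$, where 21 denotes the particle-hole component. Take ${\rm Im}\,z=2\omega$, $|z|\le R\omega$ and $|\Delta|\,\|B\|\le\omega/4$, with $\omega$ as in (10).

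Consider trial matrices ${\rm diag}(z_1,z_2)$ in place of $\hat Z-n_i\hat t$, with ${\rm Im}\,z_j>\omega$ and $|z_j|<2R\omega$. Again $\hat g$ is diagonal by symmetry. Eliminating one component shifts the denominator of the other by at most $\omega/16$. Hence $-{\rm Im}\,\hat g\asymp|\hat g|\asymp L$ and $|n_i\hat t|\lesssim T_0$. The iteration of (3) thus maps this bounded domain holomorphically into a compact subset. By the Earle-Hamilton theorem [13], the iterates of such a map converge to its unique fixed point, which is therefore analytic in $\Delta$. Equation (5) and Cauchy's estimate now give

$$K_B(z)=\int_{\bf k}\frac{|B_{\bf k}|^2}{|\tilde z-\varepsilon_{\bf k}|^2}+O\Big(\frac{n_i\kappa^{1.9}\theta}{\omega^2}\Big),\qquad \tilde z=z-\frac{n_i}{1/u-g(\tilde z)} .\tag{14}$$

Here $\theta\lesssim1$ for pairing. For transport $\theta\lesssim RL^{-1/2}$, because the DOS weighted with $v_{\bf k}^2$ is bounded. Put $\zeta=z-\Gamma\cot\delta+i\Gamma$ and $\ell(\zeta)=\ln(-i\zeta/T_0)$. Inserting (1) and (2),

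$$\tilde z=\zeta-\frac{i\Gamma}{L}e^{-2i\delta}\ell(\zeta)+O\Big(\frac{\Gamma(1+|\ell|)^2}{L^2}\Big).\tag{15}$$

The transition temperature is the largest root of the linearized gap equation

$$1/V=\chi(T)\equiv2T\sum_{m\ge0}K_\eta(\mu+i\omega_m),\qquad \omega_m=(2m+1)\pi T .$$

Let $T\asymp T_0$. For $\omega_m>\sqrt{T_0}$, the rank bound allows us to drop the impurities at a total cost $O(L\sqrt{T_0})$. To the same accuracy, the clean sum over these frequencies equals an integral that is independent of $T$. For lower frequencies, the integral in (14) is $\pi N_0\ln(W_d/|\tilde z|)/{\rm Im}\,\tilde z$, up to terms whose sum is $O(T_0^{1/4})$. The errors in (14) sum to $O(L^{-5/6})$, and those from the expansion (15) to $O(1/L)$. Subtracting the clean equation at $T_0$ leaves

$$\frac{\chi-1/V}{N_0}=-F(T,\Gamma)\ln\frac{W_d}{T_0}+A(T_0,\mu,0)-A(T,\tilde\mu,\Gamma)+2\pi T\Gamma\sum_{m\ge0}\frac{P_m}{y_m^2}+O(L^{-5/6}).\tag{16}$$

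Here $y_m=\omega_m+\Gamma$, and

$$\begin{aligned}
F(T,\Gamma)&=\ln\frac T{T_0}+\psi\Big(\frac12+\frac\Gamma{2\pi T}\Big)-\psi\Big(\frac12\Big),\\
A(T,\tilde\mu,\Gamma)&=\lim_{N\to\infty}\Big\{2\pi T\sum_{m=0}^{N-1}\frac{\ln(|y_m-i\tilde\mu|/T_0)}{y_m}-\frac12\ln^2\frac{2\pi TN}{T_0}\Big\},\\
P_m&={\rm Re}\Big\{e^{-2i\delta}\ln\frac{y_m-i\tilde\mu}{T_0}\Big\},
\end{aligned}\tag{17}$$

with $\psi$ the digamma function.

The AG law is $F=0$. It has a unique, simple root for $\Gamma<\Gamma_c=2\pi e^{\psi(1/2)}T_0$, and we keep $\Gamma/\Gamma_c$ below any fixed number less than one. The gap equation has no root at $T\ge CT_0$ for large $C$. Indeed, the clean $\chi$ decreases with $T$ and has fallen there by at least $N_0L(\ln C-o(1))$, whereas the impurities add only $O(n_i/T)=O(L/C)$. So $T_c$ is determined by (16).

It remains to express $\Gamma$ through the resistivity. We use the normal state Kubo formula at a temperature $T_\rho$,

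$$\sigma=\pi e^2\int dE\,(-n_F')\langle v\mathcal Av\mathcal A\rangle,\qquad \mathcal A=-\pi^{-1}{\rm Im}\,G(\mu+E+i\gamma),$$

where $n_F$ is the Fermi function. The constant width $\gamma$ represents inelastic scattering and cuts off localization. The ratios $\gamma/T_0$ and $T_\rho/T_0$ are arbitrary fixed positive numbers.

By the rank bound, $\langle v\mathcal Av\mathcal A\rangle\lesssim L/T_0$ for all $E$. The thermal factor therefore makes the region $|E|\gtrsim RT_0$ negligible. In the remaining region we use

$$2\pi^2\langle v\mathcal Av\mathcal A\rangle=K_{iv}-{\rm Re}\langle vGvG\rangle .$$

Gauge invariance and the rank bound give $\langle vGvG\rangle=-\langle(\partial^2\varepsilon/\partial k_x^2)G\rangle=O(L^2)$, which is negligible against $K_{iv}\asymp1/T_0$. Equation (14) gives

$$K_{iv}=\frac{\pi N_v}{{\rm Im}\,\tilde z}\big\{1+O(L^{-4/3})\big\}.\tag{18}$$

The small factor $\theta$ is what pushes this error below $1/L$. We insert (15) and use the standard integral $\int dE(-n_F')\ln(y-iE)=\ln(2\pi T_\rho)+\psi(\frac12+y/2\pi T_\rho)$. The impurity resistivity $\rho_{imp}=1/\sigma-1/\sigma_{clean}$, expressed as a rate, is then

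$$\begin{aligned}
\Gamma_\rho&\equiv\tfrac12e^2N_v\,\rho_{imp}=\Gamma\,(1-P/L)+O(T_0L^{-4/3}),\\
P&={\rm Re}\Big\{e^{-2i\delta}\Big(\ln\frac{2\pi T_\rho}{T_0}+\psi\Big(\frac12+\frac{\gamma+\Gamma-i\tilde\mu}{2\pi T_\rho}\Big)\Big)\Big\}.
\end{aligned}\tag{19}$$

Since $\partial F/\partial\Gamma=2\pi T\sum_my_m^{-2}$, Eqs. (16) and (19) combine into

$$\boxed{\begin{aligned}
&\ln\frac{T_c}{T_0}+\psi\Big(\frac12+\frac{\Gamma_\rho}{2\pi T_c}\Big)-\psi\Big(\frac12\Big)=\frac{\mathcal C}{L}+O(L^{-4/3}),\\
&\mathcal C=A(T_0,\mu,0)-A(T_c,\tilde\mu,\Gamma)+2\pi T_c\Gamma\sum_{m\ge0}\frac{P_m-P}{y_m^2}.
\end{aligned}}\tag{20}$$

Within the stated error, $\Gamma$ may be replaced by $\Gamma_\rho$ in $\mathcal C$. The terms containing $A$ describe the smearing of the vHs and its displacement relative to the Fermi level. The last term arises because pairing and transport sample an energy dependent scattering rate differently.

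The dependence on the impurity is most transparent near the end of the suppression curve. Let $T_c/T_0$, $T_\rho/T_0$ and $\gamma/T_0$ tend to zero in the coefficient $\mathcal C$, so that $\Gamma\to\Gamma_c$. Put $\alpha=\mu/\Gamma_c$ and $x=\alpha-\cot\delta$. The sums become the integrals

$$\int_1^\infty\ln\Big(1+\frac{x^2}{y^2}\Big)\frac{dy}{2y}=-\frac14{\rm Li}_2(-x^2),\qquad \int_1^\infty\ln\frac{y-ix}{1-ix}\,\frac{dy}{y^2}=\frac ix\ln(1-ix).$$

Up to a term independent of the impurity, $\mathcal C$ therefore tends to

$$J(\delta)=\frac14{\rm Li}_2(-x^2)+\cos2\delta\,\frac{\arctan x}{x}+\sin2\delta\,\frac{\ln(1+x^2)}{2x}.\tag{21}$$

Since $F\to\ln(\Gamma_\rho/\Gamma_c)$, the resistivities at which two impurities produce the same low $T_c$ have the ratio $1+(J_1-J_2)/L$, to first order in $1/L$.

Take a vHs below the Fermi level, $\alpha>0$. Following the qualitative assignment of Ref. [4], let Zn be resonant, $\cot\delta=0$, and let Ni be weaker and repulsive. For the choice $\cot\delta=\alpha$,

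$$J_{\rm Ni}-J_{\rm Zn}=\frac{\alpha^2-1}{\alpha^2+1}+\frac{\arctan\alpha}{\alpha}-\frac14{\rm Li}_2(-\alpha^2)>\frac{\alpha^2}{1+\alpha^2}.\tag{22}$$

The inequality follows from $\arctan\alpha>\alpha/(1+\alpha^2)$ and ${\rm Li}_2(-\alpha^2)<0$. The difference has the observed sign and grows as $\frac12\ln^2\alpha$. In particular, the order $1/L$ in (20) cannot be improved.

If instead $u$ is held fixed as $L\to\infty$, then $\cot\delta=O(1/L)$ by (2). The growing DOS drives every such impurity to resonance, and all of them share one curve up to $O(L^{-4/3})$. A distinction at order $1/L$ requires one of the potentials to be as weak as $|u|\sim1/N_0L$.

In conclusion, we have derived the relation between $T_c$ and the impurity resistivity near a logarithmic vHs, for a general band and with a controlled disorder average. The violation of the AG relation found numerically in Ref. [4] survives beyond the t-matrix approximation. Its leading term is given by Eq. (20), and it vanishes as $1/\ln(W/T_0)$ at weak coupling. These results are asymptotic, and we claim no quantitative accuracy for the cuprates, where $L$ is only moderately large. Spatial relaxation of the order parameter [14] and magnetic correlations [3] lie outside the model.

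---

[1] A. A. Abrikosov and L. P. Gorkov, Sov. Phys. JETP **12**, 1243 (1961).

[2] R. J. Radtke, K. Levin, H.-B. Schüttler, and M. R. Norman, Phys. Rev. B **48**, 653 (1993).

[3] H. Alloul, J. Bobroff, M. Gabay, and P. J. Hirschfeld, Rev. Mod. Phys. **81**, 45 (2009).

[4] R. Fehrenbacher, arXiv:cond-mat/9512105, and experiments cited there.

[5] G. Litak, A. M. Martin, B. L. Györffy, J. F. Annett, and K. I. Wysokiński, arXiv:cond-mat/9801035.

[6] G. Litak, arXiv:cond-mat/0112470.

[7] S. Graser, P. J. Hirschfeld, L.-Y. Zhu, and T. Dahm, arXiv:cond-mat/0703635; Y. Tsur, M. H. Fischer, and J. Ruhman, arXiv:2604.11738.

[8] A. A. Nersesyan, A. M. Tsvelik, and F. Wenger, Phys. Rev. Lett. **72**, 2628 (1994).

[9] D. Eng and L. Erdős, Rev. Math. Phys. **17**, 669 (2005).

[10] A. Black, R. Drogin, and F. Hernández, arXiv:2506.06468.

[11] V. A. Marchenko and L. A. Pastur, Math. USSR Sb. **1**, 457 (1967); P. von Soosten and S. Warzel, Electron. Commun. Probab. **24**, no. 75 (2019).

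[12] H. Shiba, Prog. Theor. Phys. **40**, 435 (1968). For the analogy with sign-changing gaps, see G. Preosti and P. Muzikar, Phys. Rev. B **54**, 3489 (1996).

[13] C. J. Earle and R. S. Hamilton, Proc. Symp. Pure Math. **16**, 61 (1970).

[14] M. Franz, C. Kallin, A. J. Berlinsky, and M. I. Salkola, arXiv:cond-mat/9610167; J. F. Dodaro and S. A. Kivelson, arXiv:1807.10771.
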